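\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{thmN}{Theorem}
\newtheorem*{imc}{Main conjecture for $\psi$}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
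\newcommand{\cN}{\mathcal{N}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\gal}{\mathrm{gal}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\step}[1]{\par\smallskip\noindent$\blacktriangleright$ \emph{#1.}\ }

\title[$p$-adic Artin $L$-functions over CM fields]{A short proof of the Hara--Ochiai theorem on $p$-adic Artin $L$-functions over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hara and Ochiai attached a $p$-adic $L$-function in several variables to a $p$-unramified Artin representation cutting out a CM extension of a CM field. Granting the abelian main conjecture, they showed that it is integral and generates the characteristic ideal of a Selmer group. We give a shorter proof. Up to local terms, one square matrix presents all the Selmer groups involved, so independence of the lattice and descent in the number of variables become properties of determinants. On the analytic side, no Gauss sum has to be evaluated.
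\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sc:intro}

This article gives a simpler proof of the main theorem of Hara and Ochiai \cite[Theorem~4.6]{HO}, which passes from the Iwasawa main conjecture for characters of CM fields to the main conjecture for Artin representations. We also reprove the construction of their $p$-adic Artin $L$-function.

Fix an odd prime $p$ and identifications $\overline{\Q}\subset\CC\cong\CC_p$. Let $F$ be a CM field of degree $2d$, unramified at $p$, with complex conjugation $c$. Let $\Sigma_F$ be a $p$-ordinary CM type, so that the set $\Sigma_{F,p}$ of $p$-adic places induced by $\Sigma_F$ is disjoint from $\Sigma_{F,p}^c$. Let $\rho$ be an Artin representation of $G_F$, unramified above $p$, whose kernel cuts out a CM field $F_\rho$. \emph{These assumptions remain in force throughout.}

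The letter $K$ always denotes an intermediate field of $F_\rho/F$. It is a CM field unramified at $p$, and the embeddings extending those in $\Sigma_F$ form a $p$-ordinary CM type $\Sigma_K$. Let $K_{\max}$ be the compositum of its $\Z_p$-extensions and $\Gamma_K=\Gal(K_{\max}/K)$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ containing the $[F_\rho:F]$-th roots of unity (for smaller rings see Remark~\ref{rem:coeff}). Put $W=W(\overline{\mathbb F}_p)$ and
\[
\widehat{\cO}^{\ur}=\cO W,\qquad \Lambda_K=\cO[[\Gamma_K]],\qquad \Lambda_K^{\ur}=\widehat{\cO}^{\ur}[[\Gamma_K]].
\]
Restriction $\Gamma_K\to\Gamma_F$ induces a ring homomorphism $\pr\colon\Lambda_K^{\ur}\to\Lambda_F^{\ur}$.

\medskip
We begin with the abelian theory. An algebraic Hecke character $\eta$ of $K$ has infinity type $(w,(r_\sigma))$ if $\eta_\infty(x)=\prod_{\sigma\in\Sigma_K}x_\sigma^{w+r_\sigma}\overline{x}_\sigma^{-r_\sigma}$. Call $\eta$ \emph{admissible} if its Galois character $\eta^{\gal}$ factors through $\Gamma_K$, and $w+r_\sigma\geq1$ and $r_\sigma\geq0$ for all $\sigma$. For such an $\eta$ and a representation $\tau$ of $\Gal(F_\rho/K)$, put
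\begin{align*}
P_K(\eta)&=\prod_{\sigma\in\Sigma_K}i^{-w-r_\sigma}\,\Gamma_{\CC}(w+r_\sigma)\,\Omega_{K,\sigma}^{w+2r_\sigma},\\
\Eul_v(\tau\otimes\eta)&=L_{v^c}(\tau\otimes\eta,0)^{-1}\,L_v((\tau\otimes\eta)^*,1)^{-1}\,\epsilon_v(\tau\otimes\eta)^{-1},\\
\cI_K(\tau,\eta;s)&=P_K(\eta)^{\deg\tau}\,L(\tau\otimes\eta,s)\prod_{v\in\Sigma_{K,p}}\Eul_v(\tau\otimes\eta).
\end{align*}
Here $\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s)$, the star denotes the contragredient, $\epsilon_v$ is Deligne's local constant, and $\Omega_{K,\sigma}$ is the $p$-adic CM period divided by the complex one (Section~\ref{ssc:periods}).

\begin{thmN}[=Theorem~\ref{thm:KHT}, Katz, Hida--Tilouine]
For each character $\psi\colon\Gal(F_\rho/K)\to\cO^\times$, there is a unique $L_p(\psi)\in\Lambda_K^{\ur}$ such that $\eta^{\gal}(L_p(\psi))=\cI_K(\psi,\eta;0)$ for all admissible $\eta$.
\end{thmN}

Given a stable $\cO$-lattice $T$ in $\tau$, let $\Sel_K(T)$ be the group of classes in $H^1(K_{\max},T\otimes\Q_p/\Z_p)$ which are unramified at every finite place not above $\Sigma_{F,p}$. Its Pontrjagin dual $X_K(T)$ is a finitely generated $\Lambda_K$-module. For a character $\psi$ we write $X_K(\psi)$. The following conjecture goes back to Hida and Tilouine \cite{HT94}.

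\begin{imc}
One has $\ch(X_K(\psi))\Lambda_K^{\ur}=(L_p(\psi))$.
\end{imc}

By Brauer's induction theorem we may choose a virtual decomposition
\begin{equation}\label{eq:Brauer}
\rho=\sum_j a_j\Ind_{F_j}^F\psi_j\qquad(a_j\in\Z),
\end{equation}
where $F\subset F_j\subset F_\rho$ and $\psi_j$ is a character of $\Gal(F_\rho/F_j)$ of degree one. For an admissible character $\eta$ of $F$, put $\eta_j=\eta\circ\mathrm{N}_{F_j/F}$. Call $\eta$ \emph{exceptional} if $w=1$ and the central value $L(\psi_j\eta_j,0)$ vanishes for some $j$ with $a_j<0$.

\begin{thmA}[see Theorems~\ref{thm:glue} and \ref{thm:main}]\label{thm:A}
Assume the main conjecture for each $\psi_j$ in \eqref{eq:Brauer}. Then there is a unique $L_p(M(\rho))\in\Lambda_F^{\ur}$ such that
\begin{equation}\label{eq:interp}
\eta^{\gal}\bigl(L_p(M(\rho))\bigr)=\cI_F(\rho,\eta;0)
\end{equation}
for every admissible $\eta$ which is not exceptional.
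\end{thmA}

\begin{thmA}[see Theorem~\ref{thm:main}]\label{thm:B}
Under the same assumption, for every stable lattice $T$ in $\rho$, the module $X_F(T)$ is torsion and $\ch(X_F(T))\Lambda_F^{\ur}=(L_p(M(\rho)))$.
\end{thmA}

Remark~\ref{rem:Galois} restates Theorem~\ref{thm:B} for the $\Sigma_{F,p}$-ramified Iwasawa module. Our wording differs from that of \cite{HO} at three points.
\begin{enumerate}
\item In \cite{HO} the main conjecture is assumed for all $K$ and all ``branch characters'' of $\Gal(F_\rho/K)$, and is then applied to every $\psi_j$. We assume exactly what is applied there. The definition of a branch character also asks that its field be linearly disjoint from $K_{\max}$. This is automatic if $p\nmid[F_\rho:F]$. It is also automatic under Leopoldt's conjecture, for then $F_\rho\cap K_{\max}$ lies in the cyclotomic $\Z_p$-extension of $K$, which is totally ramified above $p$. In any remaining case, both proofs need the hypothesis to be read as covering the $\psi_j$.
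\item In \cite{HO}, formula \eqref{eq:interp} is stated without excluding exceptional $\eta$. At such an $\eta$ the denominator of the quotient evaluated there vanishes, and neither that argument nor ours proves the formula. This does not affect \cite[Theorem~4.6]{HO}, which asserts integrality and the equality of ideals, because the characters with $w\geq3$ already determine $L_p(M(\rho))$.
\item Like Katz and Hida--Tilouine, we keep the factor $L_{v^c}$ in $\Eul_v$ when $\eta$ is ramified at $v$; it is not displayed in that case in \cite{HO}. We match the three factors of $\Eul_v$ separately, so this has no effect on the argument.
\end{enumerate}

\subsubsection*{{\bf Strategy of the proof}}
As in \cite{Gr83,HO}, we define $L_p(M(\rho))=\prod_j\pr(L_p(\psi_j))^{a_j}$. The problem is to factor the characteristic ideal in the same way. Characteristic ideals do not in general commute with a map such as $\pr$, which kills variables, but determinants do.

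We therefore replace the Selmer group by a relative cohomology group $\wH^1$. For finite coefficients, $\wH^1$ and $\wH^2$ have the same order. Over the Iwasawa algebra of $\Gal(F_{\rho,\max}/F)$, the first group counts the generators of a universal module and the second bounds its relations. That module is thus presented by a square matrix $\Phi$. Up to Euler factors, a generator of $\ch X_K(T)$ is obtained, for every $K$ and $T$, by applying a representation to the entries of $\Phi$ and taking the determinant. The factorisation follows at once.

\subsubsection*{{\bf Comparison with earlier work}}
The method of Brauer induction is due to Greenberg \cite{Gr83,Gr14}, who treated totally real fields. For CM fields, the only earlier proof known to us is that of \cite{HO}. Its algebraic part uses the torsion theorem of \cite{HT94}, the surjectivity of a localisation map, the vanishing of an $H^2$, and a comparison of $\mu$-invariants. It then descends one variable at a time, along a basis chosen as in \cite{HO18}, by a control theorem and Greenberg's theorem on pseudonull submodules \cite{Gr16}. None of these steps occurs below. Our only substantial algebraic inputs are Tate's duality and Euler characteristic theorems for \emph{finite} modules, which \cite{HO} also uses.

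The analytic part of \cite{HO} rests on a Davenport--Hasse relation over truncated Witt rings, proved in an appendix by explicit evaluation; see also Takeuchi's argument in \cite[Appendix~B]{ADK}. We use instead one of the properties which define the constant $\epsilon_v$ in the statement of the theorem.

The individual devices are not new. The groups $\wH^i$ are the cohomology of a Selmer complex in the sense of Nekov\'a\v{r} \cite{Nek} and Fukaya--Kato \cite{FK}, and Proposition~\ref{pro:matrix} is an elementary form of the perfectness and base change theorems for such complexes. They are applied to abelian extensions of CM fields in \cite{BCGKST,Kat}. Evaluating a noncommutative presentation at Artin representations is familiar from Ritter and Weiss \cite{RW}, and bounding relations by $H^2$ is familiar from deformation theory \cite{Maz}. The normalisations in Section~\ref{sc:Hecke} are those of \cite{HO}, and our treatment of the local terms above $p$ follows the idea of \cite[Lemma~4.9]{HO}. Our contribution is to combine these devices so that the descent and the Gauss sums disappear.

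\subsubsection*{{\bf Notation}}
We write $\fr_K$ for the ring of integers, $K^+$ for the maximal real subfield, and $D_v\supset I_v$ for decomposition and inertia groups. Reciprocity maps send uniformisers to geometric Frobenius elements $\mathrm{Frob}_v$. The local factors of $\tau\otimes\eta$ at $v$ are those of the representation $\tau\otimes\eta_v$ of the Weil group of $K_v$. For $v\mid p$, the constant $\epsilon_v$ is taken with respect to $\mathbf e_v(x)=\exp(-2\pi i\,\mathrm{Tr}_{K_v/\Q_p}x)$ and the Haar measure giving $\fr_{K_v}$ volume $1$.

The symbol $\vee$ denotes Pontrjagin duality. We write $\Lambda_K^\sharp$ for $\Lambda_K$ with $g\in G_K$ acting as multiplication by its image $[g]\in\Gamma_K$. The characteristic ideal of a module which is not torsion is $0$ by convention. By flatness, $\ch(X)\Lambda_K^{\ur}$ is the characteristic ideal of $X\widehat\otimes_{\cO}\widehat{\cO}^{\ur}$.

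%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Katz's $p$-adic $L$-functions}\label{sc:Hecke}

This section collects what we need about Hecke characters and periods, and puts the theorem of Katz and Hida--Tilouine in the form stated above.

\subsection{Admissible characters}
Let $\eta$ be an algebraic Hecke character of $K$ of type $(w,(r_\sigma))$. Then $|\eta_v(\varpi_v)|=\cN v^{-w/2}$ for a uniformiser $\varpi_v$. Viewed on the id\`eles, $\eta^{\gal}$ takes values in the $p$-adic units. It agrees with $\eta_v$ at finite $v\nmid p$, and for $v\in\Sigma_{K,p}$ one has
\begin{equation}\label{eq:avatar}
\eta^{\gal}_v(x)=\eta_v(x)\prod_{\sigma\mapsto v}\sigma(x)^{w+r_\sigma},\qquad
\eta^{\gal}_{v^c}(x)=\eta_{v^c}(x)\prod_{\sigma\mapsto v}\sigma(x^c)^{-r_\sigma}.
\end{equation}
The products run over the $\sigma\in\Sigma_K$ which induce $v$.

\begin{lem}\label{lem:chars}
\begin{enumerate}
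\item Admissible characters with $w\geq3$ exist, and an element of $\Lambda_K^{\ur}$ killed by all of them is zero.
\item For $v\in\Sigma_{K,p}^c$, the image of $D_v$ in $\Gamma_K$ has rank at least $2$ \textup{(cf.\ \cite[Lemma~3.1]{BCGKST})}.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\fr_{K^+}^\times$ has finite index in $\fr_K^\times$, so some power of $x\mapsto\prod_{\sigma\in\Sigma_K}\sigma(x)$ is trivial on $\fr_K^\times$. Hence there is an everywhere unramified Hecke character $\eta_0$ of type $(w,0)$ with $w\geq3$. The maximal abelian extension of $K$ unramified outside $p$ is finite over $K_{\max}$. After replacing $\eta_0$ by a power, we may therefore assume that it is admissible.

The twists $\eta_0\nu$ by the finite order characters $\nu$ of $\Gamma_K$ are admissible of the same type. If they all kill a measure $\mu$, then $\eta_0^{\gal}\mu$ kills every locally constant function, so $\mu=0$. This proves (1).

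In (2), the image of $I_v$ is infinite because $K_{\max}$ contains the cyclotomic $\Z_p$-extension. By \eqref{eq:avatar}, $\eta_0^{\gal}$ is trivial on $I_v$. It has infinite order on $D_v$, since $|\eta_{0,v}(\varpi_v)|\neq1$. So the image of $I_v$ has infinite index in that of $D_v$.
\end{proof}

\subsection{The CM periods}\label{ssc:periods}
The CM abelian variety $\mathcal X_K=\CC^{\Sigma_K}/\fr_K$ has good ordinary reduction over $W$. Put $\fr_{K,\Sigma}=\prod_{v\in\Sigma_{K,p}}\fr_{K_v}$. The $\Sigma_{K,p}$-primary torsion of $\mathcal X_K$ is $\fr_{K,\Sigma}\otimes\Q_p/\Z_p$, which $a\mapsto\exp(-2\pi ia)$ identifies with $\fr_{K,\Sigma}\otimes\mu_{p^\infty}$. This identifies the formal group of $\mathcal X_K$ with $\fr_{K,\Sigma}\otimes\widehat{\mathbb G}_m$. For each $\sigma\in\Sigma_K$ we now have two invariant differentials in the $\sigma$-eigenline: $du_\sigma$, from the complex coordinates, and $\omega_\sigma=\sigma\otimes dt/t$, from the formal group. Define $\Omega_{K,\sigma}\neq0$ by
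\begin{equation}\label{eq:period}
2\pi i\,du_\sigma=\Omega_{K,\sigma}\,\omega_\sigma .
\end{equation}
In the notation of \cite[Definition~2.1]{HO}, it is $\Omega_{\mathrm{CM},p,K,\sigma}/\Omega_{\mathrm{CM},\infty,K,\sigma}$. The next relation appears in \cite[Lemma~2.3]{HO}, with a reference to de Shalit.

\begin{lem}\label{lem:period}
For $\sigma\in\Sigma_K$ one has $\Omega_{K,\sigma}=\Omega_{F,\sigma|_F}$.
\end{lem}

\begin{proof}
The diagonal map $\CC^{\Sigma_F}\to\CC^{\Sigma_K}$ gives a homomorphism $\mathcal X_F\to\mathcal X_K$. On torsion points, and hence on formal groups, it is induced by the inclusion $\fr_F\subset\fr_K$. So it pulls $du_\sigma$ back to $du_{\sigma|_F}$ and $\omega_\sigma$ back to $\omega_{\sigma|_F}$. Now pull back \eqref{eq:period}.
\end{proof}

\subsection{Normalisation of the Katz measure}

\begin{thm}[Katz, Hida--Tilouine]\label{thm:KHT}
For each character $\psi\colon\Gal(F_\rho/K)\to\cO^\times$, there is a unique $L_p(\psi)\in\Lambda_K^{\ur}$ such that $\eta^{\gal}(L_p(\psi))=\cI_K(\psi,\eta;0)$ for all admissible $\eta$.
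\end{thm}

\begin{proof}
We quote \cite[Theorem~(5.3.0)]{Katz} and \cite[Theorem~II]{HT93}, and rescale by a unit as in \cite[Section~2.3]{HO}. Let $\mathfrak f$ be the conductor of $\psi$. Choose a purely imaginary $\delta\in K$ with $\operatorname{Im}\sigma(\delta)>0$ for $\sigma\in\Sigma_K$, whose polarisation ideal is prime to $p\mathfrak f\mathfrak f^c$. Then $2\delta$ is a unit above $p$. The cited theorems give a measure $\mu$ on the ray class group modulo $\mathfrak fp^\infty$. It depends on $\psi$ only through $\mathfrak f$, and it is $W$-valued since $K$ is unramified at $p$. For $\chi=\psi\eta$ with $\eta$ admissible, it satisfies
\begin{multline*}
\chi^{\gal}(\mu)=\frac{(\fr_K^\times:\fr_{K^+}^\times)}{\sqrt{|\operatorname{disc}K^+|}}\,L(\chi,0)
\prod_{v\in\Sigma_{K,p}}\chi_v(2\delta)\Eul_v(\chi)\\
\times\prod_{\sigma\in\Sigma_K}\frac{(-1)^w\pi^{r_\sigma}\Gamma(w+r_\sigma)}{(\operatorname{Im}\sigma(\delta))^{r_\sigma}}
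\left(\frac{\sigma(-2\delta)\,\Omega_{K,\sigma}}{2\pi i}\right)^{w+2r_\sigma}.
\end{multline*}
The last bracket is the ratio of Katz's two periods, as his trivialisation of the formal group differs from ours by $-2\delta$. His Gauss sum at $v$ is the inverse of the local constant for $x\mapsto\mathbf e_v(x/2\delta)$, and we have written it as $\chi_v(2\delta)\epsilon_v(\chi)^{-1}$.

Since $\pi/\operatorname{Im}\sigma(\delta)=2\pi i/\sigma(2\delta)$, the second line equals $P_K(\eta)\prod_\sigma\frac12\sigma(2\delta)^{w+r_\sigma}$. Let $\gamma$ be the class of the id\`ele which is $2\delta$ at $\Sigma_{K,p}$ and $1$ elsewhere. By \eqref{eq:avatar},
\[
\chi^{\gal}(\gamma^{-1}\mu)=c_K\,\cI_K(\psi,\eta;0),\qquad
c_K=\frac{(\fr_K^\times:\fr_{K^+}^\times)}{2^{[K^+:\Q]}\sqrt{|\operatorname{disc}K^+|}}.
\]
The unit index divides the number of roots of unity in $K$. As $p$ is odd and unramified, $c_K\in W^\times$. Take $L_p(\psi)$ to be the image of $c_K^{-1}\gamma^{-1}\mu$ under $g\mapsto\psi(g)[g]$. Uniqueness is Lemma~\ref{lem:chars}(1).
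\end{proof}

The element denoted $L_{p,\Sigma_K}(\psi)$ in \cite{HO} is $c_KL_p(\psi)$, and generates the same ideal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $p$-adic Artin $L$-function as a fraction}\label{sc:fraction}

We now construct $L_p(M(\rho))$ in $\operatorname{Frac}\Lambda_F^{\ur}$. No conjecture is assumed in this section.

\subsection{Inductivity of the interpolation factors}
By definition \cite[Th\'eor\`eme~4.1]{Del}, the local constants are multiplicative in exact sequences, agree with Tate's constants in degree one, and are inductive in degree zero. The last property says that, for a place $u$ of $K$ above a $p$-adic place $v$ of $F$,
\begin{equation}\label{eq:degzero}
\epsilon_v(\Ind U)=\epsilon_u(U)
\end{equation}
for every virtual representation $U$ of degree $0$ of the Weil group of $K_u$. Here we use $\mathbf e_u=\mathbf e_v\circ\mathrm{Tr}_{K_u/F_v}$. Local $L$-factors are inductive in every degree \cite[Proposition~3.8]{Del}.

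\begin{pro}\label{pro:analytic}
The function $\cI_K(\tau,\eta;s)$ is multiplicative for direct sums in $\tau$. If $\eta$ is an admissible character of $F$, then $\eta_K=\eta\circ\mathrm N_{K/F}$ is admissible and
\[
\cI_F(\Ind_K^F\tau,\eta;s)=\cI_K(\tau,\eta_K;s).
\]
\end{pro}

\begin{proof}
Multiplicativity is clear. We have $\eta_K^{\gal}=\eta^{\gal}\circ\pr$, and $\eta_K$ has type $(w,(r_{\sigma|_F}))$. So $\eta_K$ is admissible, and $P_K(\eta_K)=P_F(\eta)^{[K:F]}$ by Lemma~\ref{lem:period}. At a finite place $v$ of $F$, Mackey's formula gives
\[
\bigl((\Ind_K^F\tau)\otimes\eta\bigr)_v=\bigoplus_{u\mid v}\Ind_{K_u}^{F_v}(\tau\otimes\eta_K)_u ,
\]
and likewise for the contragredients. This matches the global $L$-functions and the two $L$-factors in $\Eul_v$.

It remains to prove \eqref{eq:degzero} in every degree. By multiplicativity it is enough to treat the trivial representation $U=\mathbf 1$. Since $K_u$ is unramified over $\Q_p$, the representation $\Ind\mathbf 1$ is a sum of unramified characters, and both $\mathbf e_u$ and $\mathbf e_v$ have conductor exponent $0$. For such additive characters and our Haar measures, Tate's constant of an unramified character is $1$. Hence $\epsilon_v(\Ind\mathbf 1)=1=\epsilon_u(\mathbf 1)$.
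\end{proof}

\subsection{The Brauer product}
The case $w\geq3$ of the next lemma suffices for the main theorem. The other cases give the range of validity of \eqref{eq:interp}.

\begin{lem}\label{lem:nonzero}
Let $\psi$ be a character of $\Gal(F_\rho/K)$ of degree one, and let $\eta$ be admissible. Then $\cI_K(\psi,\eta;0)$ is finite. It vanishes only if $w=1$ and $L(\psi\eta,0)=0$.
\end{lem}

\begin{proof}
Put $\chi=\psi\eta$. As $w+2r_\sigma\neq0$, the function $L(\chi,s)$ is entire. Its value at $0$ is the value at $w/2$ of the $L$-function of a unitary Hecke character, and such functions have no zero in $\operatorname{Re}s\geq1$. So $L(\chi,0)\neq0$ if $w\geq2$. The functional equation gives the same conclusion if $w\leq0$, because $\prod_\sigma\Gamma_\CC(w+r_\sigma)$ is finite.

The prime $p$ is a uniformiser at $v\in\Sigma_{K,p}$ and at $v^c$. Thus $\Eul_v(\chi)=0$ requires $\chi_{v^c}(p)=1$ or $\chi_v(p)=\cN v^{-1}$. Compare complex absolute values, and then $p$-adic valuations using \eqref{eq:avatar}. The first equality forces $w=0$ and $\sum_{\sigma\mapsto v}r_\sigma=0$. The second forces $w=2$ and $\sum_{\sigma\mapsto v}(1+r_\sigma)=0$. Both contradict admissibility.
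\end{proof}

\begin{thm}\label{thm:glue}
Each $\pr(L_p(\psi_j))$ is nonzero. The element
\begin{equation}\label{eq:def}
L_p(M(\rho)):=\prod_j\pr(L_p(\psi_j))^{a_j}\in\operatorname{Frac}\Lambda_F^{\ur}
\end{equation}
is defined at every admissible $\eta$ which is not exceptional, and satisfies \eqref{eq:interp} there. It is the only fraction satisfying \eqref{eq:interp} for all admissible $\eta$ with $w\geq3$. In particular it does not depend on \eqref{eq:Brauer}.
\end{thm}

\begin{proof}
Theorem~\ref{thm:KHT} and Proposition~\ref{pro:analytic} give
\[
\eta^{\gal}\bigl(\pr L_p(\psi_j)\bigr)=\cI_{F_j}(\psi_j,\eta_j;0),\qquad
\cI_F(\rho,\eta;s)=\prod_j\cI_{F_j}(\psi_j,\eta_j;s)^{a_j}.
\]
By Lemma~\ref{lem:nonzero}, the value $\cI_{F_j}(\psi_j,\eta_j;0)$ is nonzero if $w\geq3$, so $\pr L_p(\psi_j)\neq0$. It is also nonzero if $a_j<0$ and $\eta$ is not exceptional, which gives \eqref{eq:interp}. For uniqueness, if $a/b$ and $a'/b'$ both satisfy \eqref{eq:interp} for $w\geq3$, apply Lemma~\ref{lem:chars}(1) to $ab'-a'b$.
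\end{proof}

Formula \eqref{eq:def} is also the definition of $L_{p,\Sigma_F}(M(\rho))$ in \cite[Section~3.3]{HO}.

\begin{rem}[Coefficients]\label{rem:coeff}
Suppose that $\rho$ is realised over a smaller ring of integers $\cO_0$, and take $\cO$ Galois over $\cO_0$. An automorphism $\theta$ of $\widehat{\cO}^{\ur}$ over $\widehat{\cO}_0^{\ur}$ sends $L_p(\psi_j)$ to $L_p(\theta\circ\psi_j)$, since $\mu$ and $c_{F_j}$ are defined over $W$. It also turns \eqref{eq:Brauer} into another decomposition of $\rho$. So $\theta$ fixes $L_p(M(\rho))$, and Theorems~\ref{thm:A} and \ref{thm:B} descend to $\cO_0$ by faithful flatness.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integrality and the main conjecture}\label{sc:algebraic}

We state the main theorem in Section~\ref{ssc:main}, construct the matrix $\Phi$ in Section~\ref{ssc:matrix}, and take its determinants in Section~\ref{ssc:proof}.

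\subsection{Selmer groups and the main theorem}\label{ssc:main}
Let $S$ be the set of finite places of $F$ which divide $p$ or ramify in $F_\rho$. Let $F_S$ be the maximal extension of $F$ unramified outside $S$, and $G_S=\Gal(F_S/F)$. Put $S'=S\setminus\Sigma_{F,p}$, and let $S'_K$ be the set of places of $K$ above $S'$. For a stable lattice $T$ in a representation $\tau$ of $\Gal(F_\rho/K)$, set
\[
\cT=T\otimes_{\cO}\Lambda_K^\sharp,\qquad \cA=\cT\otimes_{\Lambda_K}\Lambda_K^\vee .
\]
Shapiro's lemma gives the usual description
\begin{equation}\label{eq:Sel}
\Sel_K(T)=\Ker\Bigl[H^1(F_S/K,\cA)\longrightarrow\bigoplus_{u\in S'_K}H^1(I_u,\cA)\Bigr].
\end{equation}
As in \cite[Section~4.1]{HO}, the ring $\Lambda_K$ acts on this group and on its dual through $\cA$.

\begin{thm}[Main Theorem, {\cite[Theorem~4.6]{HO}}]\label{thm:main}
Assume the main conjecture for each $\psi_j$ in \eqref{eq:Brauer}. Then $L_p(M(\rho))$ belongs to $\Lambda_F^{\ur}$. For every stable lattice $T$ in $\rho$, the module $X_F(T)$ is torsion and
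\[
\ch(X_F(T))\Lambda_F^{\ur}=(L_p(M(\rho))).
\]
\end{thm}

\subsection{A square presentation}\label{ssc:matrix}
For a discrete $p$-primary $G_S$-module $M$, let $\wH^i(M)$ be the cohomology of
\[
\operatorname{Cone}\Bigl(C^\bullet(G_S,M)\longrightarrow\bigoplus_{v\in S'}C^\bullet(G_{F_v},M)\Bigr)[-1],
\]
where $C^\bullet$ denotes continuous cochains. These groups commute with direct limits and turn short exact sequences into long ones. By construction there is an exact sequence
\begin{equation}\label{eq:long}
\cdots\to\wH^i(M)\to H^i(G_S,M)\to\bigoplus_{v\in S'}H^i(F_v,M)\to\wH^{i+1}(M)\to\cdots .
\end{equation}
Since $S'$ is not empty, $\wH^0(M)=0$.

\begin{lem}\label{lem:Euler}
If $M$ is finite, then $\wH^1(M)$ and $\wH^2(M)$ are finite of the same order.
\end{lem}

\begin{proof}
Put $M'=\Hom(M,\mu_{p^\infty})$. The Poitou--Tate sequence \cite[(8.6.10)]{NSW} ends with
\[
H^2(G_S,M)\to\bigoplus_{v\in S}H^2(F_v,M)\to H^0(G_S,M')^\vee\to0 .
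\]
By local duality, each summand $H^2(F_v,M)=H^0(F_v,M')^\vee$ maps onto the last term. So any family of classes indexed by $S'$ can be completed, by suitable classes at $\Sigma_{F,p}$, to a family coming from $H^2(G_S,M)$. Thus \eqref{eq:long} may be terminated by $\bigoplus_{v\in S'}H^2(F_v,M)\to0$.

Now apply Tate's formulae for $\#H^0\,\#H^2/\#H^1$ \cite[(7.3.1), (8.7.4)]{NSW}. For $G_S$ this ratio is $(\#M)^{-d}$, as $F$ is totally complex of degree $2d$. For $F_v$ it is $(\#M)^{-[F_v:\Q_p]}$ if $v\mid p$, and $1$ otherwise. Since $\sum_{v\in\Sigma_{F,p}^c}[F_v:\Q_p]=d$, the global and local contributions to \eqref{eq:long} cancel.
\end{proof}

Let $\mathcal G=\Gal(F_{\rho,\max}/F)$, a quotient of $G_S$, and put $R=\cO[[\mathcal G]]$. The subgroup $\Gamma_{F_\rho}$ is open and normal in $\mathcal G$, and free of finite rank over $\Z_p$. Hence $R$ is noetherian and complete with respect to its Jacobson radical $J$, and $R/J$ is finite. In particular, finitely generated $R$-modules have projective covers. If $N$ is a finitely generated right $R$-module, then $N^\vee$ is a discrete left $G_S$-module.

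\begin{pro}\label{pro:matrix}
There are an integer $n\geq1$ and a matrix $\Phi\in M_n(R)$ such that
\[
\wH^1(N^\vee)^\vee\cong N^n/N^n\Phi,
\]
functorially in the finitely generated right $R$-module $N$.
\end{pro}

\begin{proof}
Write $h_i(N)=\wH^i(N^\vee)^\vee$. Since $h_0=0$, the functor $h_1$ is right exact. Left multiplication on $R$ makes $Y=h_1(R)$ a compact left $R$-module. The natural map $N\otimes_RY\to h_1(N)$ is bijective for free $N$, hence for every $N$ by right exactness. In particular $Y/JY=h_1(R/J)$ is finite, so $Y$ is finitely generated by the topological Nakayama lemma.

Take a projective cover of $Y$, that is, an exact sequence $0\to Z\to P\to Y\to0$ with $P$ finitely generated projective and $Z\subset JP$. Let $N=R/\mathfrak m$ be a simple right module. As $NJ=0$, we have $N\otimes_RP\cong h_1(N)$ and
\[
N\otimes_RZ\cong\operatorname{Tor}_1^R(N,Y)\cong\Ker\bigl[h_1(\mathfrak m)\to h_1(R)\bigr].
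\]
By the long exact sequence, this kernel is a quotient of $h_2(N)$. Lemma~\ref{lem:Euler} therefore gives
\[
\#(N\otimes_RZ)\leq\#h_2(N)=\#h_1(N)=\#(N\otimes_RP).
\]
As $N$ varies, this says that each simple left module occurs in the semisimple module $Z/JZ$ at most as often as in $P/JP$. So there is a surjection $P\to Z/JZ$. It lifts to a map $P\to Z$, which is onto by Nakayama's lemma.

Thus $Y$ is the cokernel of an endomorphism of $P$. Choose $P'$ with $P\oplus P'\cong R^n$, and extend this endomorphism by the identity of $P'$. We obtain $Y\cong R^n/R^n\Phi$, and it remains to tensor with $N$.
\end{proof}

\subsection{Determinants and the proof of the main theorem}\label{ssc:proof}
Let $K$, $\tau$, $T$, $\cT$ and $\cA$ be as in Section~\ref{ssc:main}. The module $\Ind_K^F\cT$ is free of finite rank over $\Lambda_K$. Since $K_{\max}\subset F_{\rho,\max}$, it carries a $\Lambda_K$-linear action of $R$. Define two elements of $\Lambda_K$ by
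\begin{align*}
\mathcal D_K(\tau)&=\det\nolimits_{\Lambda_K}\bigl(\Phi\mid(\Ind_K^F\cT)^n\bigr),\\
\mathcal E_K(\tau)&=\prod_{u\in S'_K,\ u\nmid p}\mathcal E_u,\qquad
\mathcal E_u=\det\bigl(1-[\mathrm{Frob}_u]\,\tau(\mathrm{Frob}_u)\mid\tau^{I_u}\bigr).
\end{align*}
The first determinant can be computed after inverting $p$, so it does not depend on $T$. For $u\nmid p$ we have $[\mathrm{Frob}_u]\neq1$, because $u$ does not split completely in the cyclotomic $\Z_p$-extension. Each $\mathcal E_u$ is a product of factors $1-\zeta[\mathrm{Frob}_u]$ with $\zeta$ a root of unity. Hence it is not divisible by a uniformiser $\varpi$ of $\cO$, and in particular $\mathcal E_K(\tau)\neq0$.

\begin{lem}\label{lem:compare}
One has $(\mathcal D_K(\tau))=\mathcal E_K(\tau)\ch X_K(T)$ as ideals of $\Lambda_K$.
\end{lem}

\begin{proof}
The dual of $\Ind_K^F\cA$ is $N=\Hom_{\Lambda_K}(\Ind_K^F\cT,\Lambda_K)$. It is finitely generated over $R$, because $\Gamma_{F_\rho}$ has open image in $\Gamma_K$. By Proposition~\ref{pro:matrix}, the $\Lambda_K$-module $\wH^1(\Ind_K^F\cA)^\vee$ is the cokernel of a square matrix with determinant $\mathcal D_K(\tau)$. Its characteristic ideal is therefore $(\mathcal D_K(\tau))$.

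Shapiro's lemma, \eqref{eq:long} and \eqref{eq:Sel} give an exact sequence
\begin{multline}\label{eq:compare}
0\to H^0(K,\cA)\to\bigoplus_{u\in S'_K}H^0(K_u,\cA)\to\wH^1(\Ind_K^F\cA)\\
\to\Sel_K(T)\to\bigoplus_{u\in S'_K}H^1_{\ur}(K_u,\cA).
\end{multline}
Here $H^0(K_u,\cA)$ and $H^1_{\ur}(K_u,\cA)$ are the kernel and cokernel of $\mathrm{Frob}_u-1$ on $\cA^{I_u}$.

\step{Places above $p$}
An element $g\in D_u\cap G_{F_\rho}$ acts on $\cA$ as the scalar $[g]$, and it acts trivially on both local groups. So they are killed by every $[g]-1$. By Lemma~\ref{lem:chars}(2), these elements generate an ideal of height at least $2$. Hence both local groups have pseudonull duals, and so does the submodule $H^0(K,\cA)$ of $H^0(K_u,\cA)$.

\step{Places not above $p$}
Here $(\cA^{I_u})^\vee=B\otimes_{\cO}\Lambda_K$ with $B=\Hom_{\cO}(T,\cO)_{I_u}$. The transpose of $\mathrm{Frob}_u$ is $\phi\otimes\gamma$, where $\gamma=[\mathrm{Frob}_u]$ and $\phi^m=1$ for $m=[F_\rho:F]$. So $\phi\otimes\gamma-1$ divides the scalar $\gamma^m-1$. This scalar is prime to $\varpi$, and thus acts injectively on $B\otimes\Lambda_K$, which is a sum of modules $\Lambda_K$ and $\Lambda_K/\varpi^k$. It follows that $H^1_{\ur}(K_u,\cA)=0$. The cokernel $H^0(K_u,\cA)^\vee$ of $\phi\otimes\gamma-1$ is killed by $\gamma^m-1$, so its characteristic ideal is prime to $\varpi$. After inverting $p$, that ideal is generated by $\det(\phi\otimes\gamma-1)=\pm\mathcal E_u$. Since $\mathcal E_u$ is also prime to $\varpi$, the ideal is $(\mathcal E_u)$.

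\smallskip
Now dualise \eqref{eq:compare} and take characteristic ideals. The local terms are torsion, so if $X_K(T)$ is not torsion, both sides of the asserted equality are zero.
\end{proof}

\begin{pro}[Artin formalism]\label{pro:algebraic}
The element $f_K(\tau)=\mathcal D_K(\tau)/\mathcal E_K(\tau)$ lies in $\Lambda_K$ and generates $\ch X_K(T)$ for every stable lattice $T$ in $\tau$. Moreover
\[
f_K(\tau\oplus\tau')=f_K(\tau)f_K(\tau'),\qquad f_F(\Ind_K^F\tau)=\pr\bigl(f_K(\tau)\bigr).
\]
\end{pro}

\begin{proof}
The first assertion is Lemma~\ref{lem:compare}. As $\mathcal E$ never vanishes, it suffices to check the two identities for $\mathcal D$ and for $\mathcal E$. Both are clearly multiplicative for direct sums. Determinants commute with the base change $\pr$, and
\[
\Ind_K^F(T\otimes\Lambda_K^\sharp)\otimes_{\Lambda_K}\Lambda_F\cong\Ind_K^F(T\otimes\Lambda_F^\sharp)\cong(\Ind_K^FT)\otimes\Lambda_F^\sharp .
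\]
Hence $\pr\mathcal D_K(\tau)=\mathcal D_F(\Ind_K^F\tau)$. Finally, the values of $\pr\mathcal E_K(\tau)$ and $\mathcal E_F(\Ind_K^F\tau)$ at an admissible $\eta$ are
\[
\prod_{u\in S'_K,\ u\nmid p}L_u(\tau\otimes\eta_K,0)^{-1}\quad\text{and}\quad
\prod_{v\in S',\ v\nmid p}L_v\bigl((\Ind_K^F\tau)\otimes\eta,0\bigr)^{-1}.
\]
These agree by inductivity of local $L$-factors, so the two elements are equal by Lemma~\ref{lem:chars}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By assumption, $f_{F_j}(\psi_j)=z_jL_p(\psi_j)$ for a unit $z_j$ of $\Lambda_{F_j}^{\ur}$. Hence
\[
f_F(\Ind_{F_j}^F\psi_j)=\pr(z_j)\pr(L_p(\psi_j)),
\]
and this is nonzero by Theorem~\ref{thm:glue}. Move the negative terms of \eqref{eq:Brauer} to the left, apply $f_F$, and divide. The result is
\[
f_F(\rho)=\prod_jf_F(\Ind_{F_j}^F\psi_j)^{a_j}=L_p(M(\rho))\prod_j\pr(z_j)^{a_j}.
\]
The last product is a unit of $\Lambda_F^{\ur}$. So $L_p(M(\rho))$ is a unit multiple of $f_F(\rho)\in\Lambda_F$, which generates $\ch X_F(T)$. As $f_F(\rho)\neq0$, the module $X_F(T)$ is torsion.
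\end{proof}

Together with Theorem~\ref{thm:glue}, this proves Theorems~\ref{thm:A} and \ref{thm:B}.

\begin{rem}[Formulation with Galois groups]\label{rem:Galois}
Put $F_\infty=F_\rho F_{\max}$, $\Delta=\Gal(F_\infty/F_{\max})$ and $A=T\otimes\Q_p/\Z_p$, where $T$ is a stable lattice in $\rho$. Let $\mathfrak X$ be the Galois group of the maximal abelian pro-$p$ extension of $F_\infty$ unramified outside $\Sigma_{F,p}$. Its $\rho$-part $\mathfrak X_\rho=\Hom_\Delta(\mathfrak X,A)^\vee$ has the same characteristic ideal as $X_F(T)$.

Indeed, the restriction map $H^1(F_S/F_{\max},A)\to H^1(F_S/F_\infty,A)^\Delta$ has finite kernel and cokernel. Let $\Sel'$ be the inverse image of $\Hom_\Delta(\mathfrak X,A)$. In terms of $\cA$, it consists of the classes which vanish on $I'_v=I_v\cap G_{F_\rho}$ for all $v\in S'$. As $I'_v=I_v$ for $v\mid p$, the quotient $\Sel'/\Sel_F(T)$ embeds in $\bigoplus_{v\in S',\,v\nmid p}H^1(I_v/I'_v,\cA)^{D_v}$. The summand at $v$ is killed by $[F_\rho:F]$ and by $[g]-1$ for all $g\in D_v\cap G_{F_\rho}$, so its dual is pseudonull. The same argument applies to each $\psi_j$ over $F_j$. Hence both the hypothesis and the conclusion of Theorem~\ref{thm:main} may be stated with these Galois groups, as in \cite[Theorem~B]{HO}.
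\end{rem}

\end{document}
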